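\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PC}{\widehat{\mathcal{C}}}
\newcommand{\PD}{\widehat{\mathcal{D}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Bicont}{\mathbf{Bicont}}
\newcommand{\EProf}{\mathbf{EProf}}
\newcommand{\PshCatO}{\mathbf{PshCatO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\pto}{\nrightarrow}
\newcommand{\To}{\Rightarrow}

\title{Two-dimensional Kripke Duality,\\ One World at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

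\begin{document}

\maketitle

\begin{abstract}
  Kavvos has shown that proof-relevant Kripke frames are dual to categorical
  models of modal logic on presheaf categories. His argument rests on Kan
  extensions, the adjoint functor theorem, and the theory of geometric
  morphisms. We derive the same duality, and its refinements, from the Yoneda
  lemma and one explicit equaliser.
\end{abstract}

\section{Introduction}

A modality can be described by a relation between worlds \cite{kripke}, or by an
operator on propositions \cite{jonsson-tarski}. Thomason's duality
\cite{thomason} says that, for complete atomic algebras, these descriptions carry
the same information. Type theory asks for more, as it also keeps track of
proofs. There a model of modal logic is an adjunction $\blacklozenge \dashv \Box$
on a bicartesian closed category \cite{clouston}.

Kavvos \cite[\S 5]{kavvos1} found the relational counterpart of these models. His
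theorem has three parts. First, adjunctions on $[\CC,\Set]$ correspond to
profunctors $\CC^\op \times \CC \to \Set$. Second, for Cauchy-complete $\CC$ this
correspondence extends to morphisms, giving a \emph{duality}. Third, the duality
restricts to the morphisms that preserve implication and $\Box$, and further to
those that are also surjective up to retracts. In this paper I give a shorter
route to all three parts, which appear as Theorems \ref{thm:models},
\ref{thm:duality} and \ref{thm:open}.

Two things must be recovered from the categorical side: a profunctor $R$ from a
modality $\Box$, and a functor $f$ from a morphism $F$ of models. The original
proof reads each of them off a \emph{left adjoint}. It must therefore show that
these adjoints exist, and then control their action on representables. This takes
several substantial theorems.

I will instead \emph{evaluate at a world}. For each $w$, both
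$P \mapsto (\Box P)(w)$ and $P \mapsto (FP)(w)$ are limit-preserving functors
into $\Set$. Any such functor is represented by an equaliser that can be written
down explicitly. The representing object is $R(w,-)$ in the first case, and
$\Hom(fw,-)$ in the second. The two problems thus have one solution, after which
the duality follows from the Yoneda lemma. Table \ref{table:comparison} shows
what is saved.

\begin{table}[ht]
  \caption{What the two proofs use}
  \label{table:comparison}
  \centering
  \medskip
  \small
  \begin{tabular}{l|l|l}
    step & in \cite{kavvos1} & here \\ \hline
    recovering $R$ & adjoint functor theorem, free cocompletion
      & Lemma \ref{lem:rep} \\
    recovering $f$ & adjoint functor theorem, classification
      & Lemma \ref{lem:rep}, then \\
      & of essential geometric morphisms & split an idempotent \\
    modal morphisms & two transpositions along $f_! \dashv f^*$, Yoneda
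      & Yoneda \\
    surjectivity & classification of geometric surjections
      & Lemma \ref{lem:J}(2)
  \end{tabular}
\end{table}

The theorem is due to Kavvos, and the individual techniques are classical; I
record their sources as I go. What I offer is the arrangement, which is short
enough to be given in full. Beyond the Yoneda lemma, it assumes only elementary
facts about limits, colimits and adjunctions \cite{maclane}.

In \S\ref{sec:int} I construct the equaliser, and use it to recover worlds and
the maps between them. In \S\ref{sec:modal} I use it again to recover
profunctors, and then prove the dualities.

Throughout, $\CC$ and $\DD$ are small categories, and $\PC = [\CC,\Set]$ is the
category of (covariant) \emph{presheaves}. For $x \in P(w)$ and $h : w \to v$ I
write $h \cdot x$ for $P(h)(x)$. Let $\yo w = \Hom(w,-)$ and $\ev_w(P) = P(w)$, so
that $\ev_w \cong \Hom(\yo w,-)$. A functor is \emph{continuous} if it preserves
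small limits, and \emph{bicontinuous} if it also preserves small colimits. Such
functors, with all natural transformations, form categories $\Cont(-,-)$ and
$\Bicont(-,-)$. Limits and colimits of presheaves are pointwise, so sending $H$
to $w \mapsto \ev_w \circ H$ gives isomorphisms
\begin{equation}
  \label{eq:pointwise}
  \Cont(\PD,\PC) \cong [\CC, \Cont(\PD,\Set)]
  \qquad
  \Bicont(\PD,\PC) \cong [\CC, \Bicont(\PD,\Set)].
\end{equation}

\section{Intuitionistic Logic}
\label{sec:int}

A two-dimensional Kripke frame for intuitionistic logic is a small category, and
its formulae denote presheaves. By \eqref{eq:pointwise}, we will understand the
continuous functors between presheaf categories once we understand those with
values in $\Set$.

\subsection{Presheaf categories}

One presheaf on $\DD$ will do most of the work. Let $J(w)$ be the powerset of the
set of all arrows with domain $w$. An arrow $h : w \to v$ acts by
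\[
  h \cdot \Sigma = \{\, k \mid k \circ h \in \Sigma \,\}.
\]
Write $|P|$ for the disjoint union of the sets $P(w)$. Any subset
$U \subseteq |P|$, whether or not it is closed under the action, defines a map
\[
  \chi_U : P \to J, \qquad \chi_U(x) = \{\, k \mid k \cdot x \in U \,\}.
\]
This is natural, as $\chi_U(h \cdot x)$ and $h \cdot \chi_U(x)$ both consist of
the $k$ with $(k \circ h) \cdot x \in U$. For a set $X$, let $J^X$ be the product
of $X$ copies of $J$.

\begin{lemma} \hfill
  \label{lem:J}
  \begin{enumerate}
    \item If $P \subseteq M$ is a subpresheaf, every map $P \to J$ extends to $M$.
    \item A subpresheaf $P \subseteq M$ is the equaliser of
      $\chi_{|P|}, \chi_{|M|} : M \to J$.
    \item Every presheaf is an equaliser of two maps $J^X \to J$, for some set $X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Given $\varphi : P \to J$, let $U = \{ x \mid \id \in \varphi(x) \}$. Then
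  $k \in \varphi(x)$ iff $\id \in k \cdot \varphi(x) = \varphi(k \cdot x)$ iff
  $k \cdot x \in U$. So $\varphi = \chi_U$, and we extend it by viewing $U$ as a
  subset of $|M|$.

  (2) The maps agree at $x$ iff $k \cdot x \in |P|$ for all $k$, that is, iff
  $x \in |P|$.

  (3) We have $\id \in \chi_{\{x\}}(x')$ iff $x' = x$. Hence the maps
  $\chi_{\{x\}}$ jointly embed $P$ in $J^{|P|}$, and (2) applies.
\end{proof}

By (3), a transformation between continuous functors is invertible as soon as it
is invertible at $J$. To represent a continuous functor we therefore only have to
get its value at $J$ right.

\begin{lemma}
  \label{lem:rep}
  $A \mapsto \Hom(A,-)$ is an equivalence $\PD^\op \simeq \Cont(\PD,\Set)$.
\end{lemma}
\begin{proof}
  Hom-functors are continuous, and the assignment is fully faithful by Yoneda.
  Let $K : \PD \to \Set$ be continuous, and put $I = K(J)$. As $K$ preserves
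  products, there is an $m \in K(J^I)$ with $K(\pi_i)(m) = i$ for every
  projection $\pi_i$. For $\varphi : J^I \to J$ put
  $\bar\varphi = K(\varphi)(m) \in I$. Define $e : A \hookrightarrow J^I$ to be the
  joint equaliser of the set of pairs
  \[
    \varphi,\ \pi_{\bar\varphi} : J^I \to J
    \qquad (\varphi \in \Hom(J^I,J)).
  \]
  Both $K(\varphi)$ and $K(\pi_{\bar\varphi})$ send $m$ to $\bar\varphi$. As $K$
  preserves this limit, $m = K(e)(a)$ for some $a \in K(A)$. Consider the natural
  transformation
  \[
    \varepsilon_P : \Hom(A,P) \to K(P), \qquad \varepsilon_P(\psi) = K(\psi)(a).
  \]
  The map $\varepsilon_J$ is surjective, because $\varepsilon_J(\pi_i \circ e) = i$.
  It is also injective. Indeed, by Lemma \ref{lem:J}(1) any $\psi : A \to J$ is of
  the form $\varphi \circ e$. Then $\varepsilon_J(\psi) = \bar\varphi$, and this
  determines $\psi$, since $\varphi \circ e = \pi_{\bar\varphi} \circ e$.

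  Both $\Hom(A,-)$ and $K$ preserve products and equalisers. So $\varepsilon$ is
  bijective at every $J^X$, and by Lemma \ref{lem:J}(3) at every presheaf.
\end{proof}

\subsection{Cauchy-complete categories}

If $K$ preserves colimits as well, we expect it to be evaluation at a world. This
is where a hypothesis on $\DD$ is needed.

\begin{definition}
  $\DD$ is \emph{Cauchy-complete} if each of its idempotents can be written as
  $s \circ r$ with $r \circ s = \id$. Such a pair is a \emph{splitting} of the
  idempotent.
\end{definition}

\begin{lemma}
  \label{lem:worlds}
  If $\DD$ is Cauchy-complete, $d \mapsto \ev_d$ is an equivalence
  $\DD \simeq \Bicont(\PD,\Set)$.
\end{lemma}
\begin{proof}
  Each $\ev_d \cong \Hom(\yo d,-)$ is bicontinuous, and two uses of Yoneda show
  that the assignment is fully faithful. Let $K$ be bicontinuous. By Lemma
  \ref{lem:rep} we may take $K = \Hom(A,-)$. The elements of $A$ give a pointwise
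  surjection
  \[
    q : \coprod_{d \in \DD,\ x \in A(d)} \yo d \longrightarrow A.
  \]
  As $K$ preserves epimorphisms, $\id_A$ lifts through $q$. As $K$ preserves
  coproducts, the lift factors through one summand. This yields $s : A \to \yo d$
  and $r : \yo d \to A$ with $r \circ s = \id$.

  By Yoneda, the idempotent $s \circ r$ comes from an idempotent on $d$. Splitting
  the latter through some $d'$ gives a second splitting $s \circ r = s' \circ r'$,
  through $\yo d'$. Then $r' \circ s$ and $r \circ s'$ are mutually inverse, so
  $A \cong \yo d'$ and $K \cong \ev_{d'}$.
\end{proof}

\subsection{Morphisms}

A functor $f : \CC \to \DD$ induces $f^* : \PD \to \PC$ by $f^*P = P \circ f$. A
transformation $\tau : f \To g$ induces $\tau^* : f^* \To g^*$, whose component
at a world $w$ is $x \mapsto \tau_w \cdot x$.

\begin{lemma}
  \label{lem:functors}
  If $\DD$ is Cauchy-complete, $f \mapsto f^*$ is an equivalence
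  $[\CC,\DD] \simeq \Bicont(\PD,\PC)$.
\end{lemma}
\begin{proof}
  Apply $[\CC,-]$ to the equivalence of Lemma \ref{lem:worlds}, and use
  \eqref{eq:pointwise}.
\end{proof}

Two classes of functors are singled out in \cite[\S 4.3]{kavvos1}.

\begin{definition}
  A functor $f : \CC \to \DD$ is \emph{open} if $f^*$ preserves exponentials. It
  is \emph{retractionally surjective} if each $d \in \DD$ is a retract of some
  $fw$.
\end{definition}

The first is already a condition on $f^*$. The second can be turned into one by
testing against $J$.

\begin{lemma}
  \label{lem:faithful}
  $f$ is retractionally surjective iff $f^*$ is faithful.
\end{lemma}
\begin{proof}
  Let $s : d \to fw$ and $r : fw \to d$ satisfy $r \circ s = \id$. For any
  $\varphi : P \to Q$ and $x \in P(d)$ we have
  $\varphi_d(x) = r \cdot \varphi_{fw}(s \cdot x)$. So if every $d$ is such a
  retract, $f^*\varphi$ determines $\varphi$.

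  Conversely, let $f^*$ be faithful. Fix $d$, and let $P \subseteq \yo d$ consist
  of the arrows that factor through some $fw$. Then $P$ and $\yo d$ coincide at
  each $fw$. Hence the two maps $\yo d \to J$ of Lemma \ref{lem:J}(2) are
  identified by $f^*$, and so are equal. Their equaliser $P$ is thus all of
  $\yo d$. In particular, $\id_d$ factors through some $fw$.
\end{proof}

\subsection{Related work}

The presheaf $J$ is the cofree presheaf on a two-element set, and is a standard
injective cogenerator. The statement of Lemma \ref{lem:rep} is a case of Freyd's
special adjoint functor theorem \cite[\S V.8]{maclane}. The device of a generic
element of $K(J^{K(J)})$ goes back to Watts \cite{watts}, who used it for modules.
The usual proofs continue by intersecting subobjects and taking pullbacks. Here
the injectivity of $J$ lets one equaliser replace those steps. That equaliser has
the shape familiar from Dubuc's adjoint triangle theorem \cite{dubuc}.

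The retract argument in Lemma \ref{lem:worlds} is the classical one
\cite{borceux-dejean} \cite[A1.1.10]{johnstone}. Lemmas \ref{lem:functors} and
\ref{lem:faithful} are known in topos theory \cite[A4.1.5, A2.4.7]{johnstone},
from where they are imported in \cite{kavvos1}.

\section{Modal Logic}
\label{sec:modal}

A \emph{profunctor} $R : \CC \pto \DD$ is a functor $\CC^\op \times \DD \to \Set$.
I write $R_w$ for the presheaf $R(w,-)$, and $x \cdot h$ for the contravariant
action in the first argument. The modalities of \cite[\S 5]{kavvos1} are given by
\[
  (\Box_R P)(w) = \Hom(R_w,P),
  \qquad
  (\blacklozenge_R Q)(v) = \Bigl(\coprod_{w \in \CC} Q(w) \times R(w,v)\Bigr)\Big/\!\sim
\]
for $P \in \PD$ and $Q \in \PC$, where $\sim$ is generated by
$(h \cdot z, x) \sim (z, x \cdot h)$. The second set is the coend
$\int^w Q(w) \times R(w,v)$, written out. Arrows act by
$(h \cdot \varphi)(x) = \varphi(x \cdot h)$ and $k \cdot [z,x] = [z, k \cdot x]$
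respectively.

These functors are adjoint by currying. A map $\blacklozenge_R Q \to P$ is a
family of elements $b(z,x) \in P(v)$, for $z \in Q(w)$ and $x \in R(w,v)$, such that
\[
  b(z, k \cdot x) = k \cdot b(z,x)
  \qquad\text{and}\qquad
  b(h \cdot z, x) = b(z, x \cdot h).
\]
The first equation says that $b(z,-) \in (\Box_R P)(w)$, and the second that
$z \mapsto b(z,-)$ is a map of presheaves. Hence, naturally in $P$ and $Q$,
\begin{equation}
  \label{eq:curry}
  \Hom(\blacklozenge_R Q, P) \cong \Hom(Q, \Box_R P).
\end{equation}

A \emph{categorical model of modal logic} on the bicartesian closed category $\PC$
is an adjunction $\blacklozenge \dashv \Box$ of endofunctors. Adjunctions on $\PC$
form a category, whose arrows are transformations of the left adjoints;
equivalently, of the right adjoints in the opposite direction. We can now prove
the first part of the theorem.

\begin{theorem}
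  \label{thm:models}
  For any small category $\CC$, the assignment $R \mapsto \Box_R$ is an equivalence
  \[
    [\CC^\op \times \CC, \Set]^\op \simeq \Cont(\PC,\PC).
  \]
  Consequently, every continuous endofunctor of $\PC$ has a left adjoint, and
  $R \mapsto (\blacklozenge_R \dashv \Box_R)$ is an equivalence between profunctors
  $\CC \pto \CC$ and categorical models of modal logic on $\PC$.
\end{theorem}
\begin{proof}
  By Lemma \ref{lem:rep} and \eqref{eq:pointwise},
  \[
    [\CC^\op \times \CC,\Set]^\op
    \cong [\CC, \PC^\op]
    \simeq [\CC, \Cont(\PC,\Set)]
    \cong \Cont(\PC,\PC),
  \]
  and the composite takes $R$ to $\Box_R$. By \eqref{eq:curry} each $\Box_R$ has
  the left adjoint $\blacklozenge_R$. Conversely, right adjoints are continuous,
  and determine their left adjoints up to isomorphism.
\end{proof}

\begin{remark}
  By Yoneda, $R(w,v)$ is in bijection with the natural transformations
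  $\ev_w \circ \Box_R \To \ev_v$. So a witness that $v$ is accessible from $w$ is
  a uniform way of turning proofs of $\Box P$ at $w$ into proofs of $P$ at $v$.
  This is the accessibility relation of a canonical model, with proofs added.
\end{remark}

\subsection{Morphisms}

A bicontinuous functor is of the form $f^*$ only up to isomorphism. The duality is
therefore one of 2-categories, as its author notes in \cite[\S 1]{kavvos2}. The
objects and morphisms below are those of \cite[\S 5.1]{kavvos1}; I also spell out
the 2-cells.

The objects of $\EProf_{\mathrm{cc}}$ are pairs $(\CC,R)$ of a small
Cauchy-complete category and a profunctor $R : \CC \pto \CC$. A morphism
$(f,\alpha) : (\CC,R) \to (\DD,S)$ consists of a functor $f : \CC \to \DD$ and a
transformation $\alpha : R(-,-) \To S(f-,f-)$. Morphisms compose componentwise. A
2-cell $(f,\alpha) \To (g,\beta)$ is a transformation $\tau : f \To g$ such that
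\begin{equation}
  \label{eq:cell-frame}
  \tau_v \cdot \alpha(x) = \beta(x) \cdot \tau_w
  \qquad \text{for all } x \in R(w,v).
\end{equation}

The objects of $\PshCatO$ are pairs $(\PC,\Box)$, with $\CC$ small and
Cauchy-complete and $\Box : \PC \to \PC$ continuous. A morphism
$(F,\gamma) : (\PD,\Box') \to (\PC,\Box)$ consists of a bicontinuous $F$ and a
transformation $\gamma : F\Box' \To \Box F$. Composition is given by
$(F,\gamma) \circ (G,\delta) = (FG, \gamma G \circ F\delta)$. For parallel
morphisms, a 2-cell $(F,\gamma) \To (G,\delta)$ is a transformation
$\theta : F \To G$ such that
\begin{equation}
  \label{eq:cell-model}
  \Box\theta \circ \gamma = \delta \circ \theta\Box'.
\end{equation}

Given $(f,\alpha) : (\CC,R) \to (\DD,S)$, define
$\alpha^\sharp : f^*\Box_S \To \Box_R f^*$ by precomposition:
\begin{equation}
  \label{eq:sharp}
  \alpha^\sharp(\varphi)(x) = \varphi(\alpha(x))
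  \qquad \text{for } \varphi : S_{fw} \to P \text{ and } x \in R(w,v).
\end{equation}

\begin{lemma}
  \label{lem:sharp}
  For each $f : \CC \to \DD$, the assignment $\alpha \mapsto \alpha^\sharp$ is a
  bijection from transformations $R(-,-) \To S(f-,f-)$ to transformations
  $f^*\Box_S \To \Box_R f^*$.
\end{lemma}
\begin{proof}
  At a world $w$, a transformation of the second kind is a map
  $\Hom(S_{fw},P) \to \Hom(R_w,f^*P)$ natural in $P$. By Yoneda, such maps are
  exactly those given by \eqref{eq:sharp} for a unique
  $\alpha_w : R_w \to f^*S_{fw}$. A family of them is natural in $w$ iff
  \[
    \varphi(\alpha_w(x \cdot h)) = \varphi(\alpha_{w'}(x) \cdot fh)
  \]
  for all $h : w \to w'$, $x \in R(w',v)$ and $\varphi : S_{fw} \to P$. It is
  enough to take $\varphi = \id$, and then the equation says that $\alpha_w$ is
  natural in $w$.
\end{proof}

This gives the second part of the theorem. Below, $(-)^\op$ reverses morphisms but
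not 2-cells.

\begin{theorem}
  \label{thm:duality}
  The assignments $(\CC,R) \mapsto (\PC,\Box_R)$,
  $(f,\alpha) \mapsto (f^*,\alpha^\sharp)$ and $\tau \mapsto \tau^*$ form a
  2-functor that is surjective on objects up to isomorphism, and an equivalence on
  each hom-category. That is, they form a duality
  \[
    \EProf_{\mathrm{cc}}^\op \simeq \PshCatO.
  \]
\end{theorem}
\begin{proof}
  Identities are preserved, and so are composites: by \eqref{eq:sharp}, either way
  round $\varphi$ is sent to $x \mapsto \varphi(\beta(\alpha(x)))$.

  \emph{2-cells.} Let $(f,\alpha), (g,\beta) : (\CC,R) \to (\DD,S)$. By Lemma
  \ref{lem:functors}, each $\theta : f^* \To g^*$ is $\tau^*$ for a unique
  $\tau : f \To g$. The two sides of \eqref{eq:cell-model}, with
  $\gamma = \alpha^\sharp$ and $\delta = \beta^\sharp$, send
  $\varphi : S_{fw} \to P$ to
  \[
    x \mapsto \varphi(\tau_v \cdot \alpha(x))
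    \qquad\text{and}\qquad
    x \mapsto \varphi(\beta(x) \cdot \tau_w).
  \]
  Taking $\varphi = \id$, we see that \eqref{eq:cell-model} is equivalent to
  \eqref{eq:cell-frame}. As $\tau \mapsto \tau^*$ respects identities and both
  compositions, we have a 2-functor that is fully faithful on hom-categories.

  \emph{Morphisms.} Let $(F,\gamma) : (\PD,\Box_S) \to (\PC,\Box_R)$. Lemma
  \ref{lem:functors} gives an isomorphism $\theta : F \cong f^*$. Lemma
  \ref{lem:sharp} gives an $\alpha$ with
  $\alpha^\sharp = \Box_R\theta \circ \gamma \circ \theta^{-1}\Box_S$. Then $\theta$
  is an invertible 2-cell $(F,\gamma) \cong (f^*,\alpha^\sharp)$.

  \emph{Objects.} Given $(\PC,\Box)$, Theorem \ref{thm:models} provides an
  isomorphism $\iota : \Box \cong \Box_R$, and hence an isomorphism
  $(\mathrm{Id},\iota) : (\PC,\Box) \cong (\PC,\Box_R)$.
\end{proof}

Identifying isomorphic morphisms turns this into an equivalence of ordinary
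categories.

It remains to say when $\Box$ is preserved. For $(f,\alpha) : (\CC,R) \to (\DD,S)$
let $T : \CC \pto \DD$ be the profunctor $T(u,v) = \Hom(fu,v)$, so that
$(\blacklozenge_T R_w)(v) = \int^u R(w,u) \times \Hom(fu,v)$. The following
definition is that of \cite[\S 5.1]{kavvos1}.

\begin{definition}
  $(f,\alpha)$ is \emph{modally open} if, for every $w \in \CC$, the map
  \[
    t_w : \blacklozenge_T R_w \to S_{fw}, \qquad t_w[x,k] = k \cdot \alpha(x)
  \]
  is an isomorphism.
\end{definition}

\begin{lemma}
  \label{lem:open}
  $(f,\alpha)$ is modally open iff $\alpha^\sharp$ is an isomorphism.
\end{lemma}
\begin{proof}
  By Yoneda $\Box_T \cong f^*$. Thus \eqref{eq:curry} gives a bijection
  $\Hom(\blacklozenge_T R_w,P) \cong \Hom(R_w,f^*P)$, which sends $b$ to
  $x \mapsto b[x,\id]$. It sends $\varphi \circ t_w$ to $\alpha^\sharp(\varphi)$. So
  the component of $\alpha^\sharp$ at $P$ and $w$ is bijective iff $\Hom(t_w,P)$ is.
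  By Yoneda, this holds for all $P$ iff $t_w$ is invertible.
\end{proof}

We arrive at the third part of the theorem.

\begin{theorem}
  \label{thm:open}
  The duality of Theorem \ref{thm:duality} restricts to dualities
  \[
    \EProf_{\mathrm{cc,\,moo}}^\op \simeq \PshCatO_{\Rightarrow o}
    \qquad\qquad
    \EProf_{\mathrm{cc,\,moo,\,rs}}^\op \simeq \PshCatO_{\Rightarrow of}.
  \]
  In the first, we keep the open and modally open morphisms on the left, and the
  $(F,\gamma)$ with $F$ cartesian closed and $\gamma$ invertible on the right. In
  the second, $f$ is moreover retractionally surjective, and $F$ is moreover
  faithful. All objects, and all 2-cells between the remaining morphisms, are kept.
\end{theorem}
\begin{proof}
  The conditions on $(f,\alpha)$ match those on $(f^*,\alpha^\sharp)$, by the
  definition of openness and Lemmas \ref{lem:open} and \ref{lem:faithful}. The
  conditions on $(F,\gamma)$ are stable under composition and under invertible
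  2-cells. They are also satisfied by every $(\mathrm{Id},\iota)$ with $\iota$
  invertible. Hence each step in the proof of Theorem \ref{thm:duality} stays
  within the subcategories.
\end{proof}

\subsection{Related work}

The correspondence between profunctors and \emph{cocontinuous} functors is the
universal property of the free cocompletion \cite[Thm.~4.51]{kelly}. This is the
starting point of \cite{kavvos1}, whereas the proof above never uses it. Lemmas
\ref{lem:sharp} and \ref{lem:open} are stated in \cite[\S 5.1]{kavvos1}. There the
first is proved by transposing along $f_! \dashv f^*$, so that the Yoneda embedding
can be applied. I apply the Yoneda lemma directly to the functor
$P \mapsto \Hom(R_w,f^*P)$, which makes the transpositions unnecessary.

Lemma \ref{lem:rep} also settles a small point. In \cite{kavvos1} a continuous
$\Box$ is given a left adjoint on the grounds of local presentability. The theorem
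in question \cite[1.66]{adamek-rosicky} also requires the functor to be accessible,
which the definition of $\PshCatO$ does not assume. Theorem \ref{thm:models} shows
that no such assumption is needed.

\section{Other related work}

The sequel \cite{kavvos2} recalls the duality proved here, and goes on to replace
presheaves by product-preserving presheaves in order to study completeness. Kozicki
and Kavvos \cite{kozicki-kavvos} extend the Tarski and Thomason dualities from
functions to relations. Their frames are sets, and they recover maps of worlds by
restricting a left adjoint to atoms, in keeping with the method of \cite{kavvos1}.
I do not know of an earlier proof of the two-dimensional modal duality other than
the original one.

\end{document}
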